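# A floating-point counter for careful synchronisation with two letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that a partial automaton with $n$ states and two letters can require $3^{\lfloor n/3\rfloor-2}$ letters to be carefully synchronised. This yields Ryzhikov's lower bounds $2^{(n-4)/3}$ for two letters and $4^{(n-4)/5}$ for three letters, and its exponential rate is optimal. We also give a short proof of his lower bound on the diameter of transformation semigroups with boundedly many generators, and show that two generators suffice.

## 1. Introduction

An *automaton* here is a finite set of states on which each letter acts as a partial map. Words act from left to right. A word is *carefully synchronising* if it is defined on all states and sends them all to one state. The *diameter* of an automaton is the least $\ell$ such that every word acts in the same way as some word of length at most $\ell$.

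Among automata with $n$ states and $m$ letters, let $\operatorname{car}(n,m)$ be the greatest length of a shortest carefully synchronising word, and let $\operatorname{diam}(n,m)$ be the greatest diameter. Both are nondecreasing in $m$, and $\operatorname{car}(n,m)\le\operatorname{diam}(n,m)$.

### Previous results

Rystsov [9] and Panteleev [7], respectively, proved that for all alphabets
$$\operatorname{car}(n,m)\le 3^{(1+o(1))n/3},\qquad \operatorname{diam}(n,m)\le 2^n e^{(1+o(1))\sqrt{(n/2)\ln n}}. \tag{1}$$
Both bounds are attained when the alphabet may grow with $n$ [6, 7, 9].

For fixed alphabets, Vorel [11] proved an exponential lower bound on $\operatorname{car}(n,2)$. De Bondt, Don and Zantema [2] obtained $\Omega(2^{n/3}n^{-3/2})$ for two letters and $\Omega(4^{n/5}/n)$ for three. The best bounds I know of, which also have the simplest proofs, are those of Ryzhikov [10, Theorems 2, 3 and 5]:
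$$\operatorname{car}(5j+4,3)\ge 4^j\quad\text{and}\quad \operatorname{car}(6j+4,2)\ge 4^j\qquad\text{for all } j\ge1, \tag{2}$$
$$\operatorname{diam}(n,m)\ge 2^n e^{(1+o(1))\sqrt{(n/2)\ln n}}\qquad\text{for some constant } m. \tag{3}$$
He conjectured that the bounds (2) are asymptotically tight.

De Bondt [1] obtained $\Omega((3-\varepsilon)^{n/3})$ with two letters for the different problem of synchronising a chosen *subset* of the states. This bounds $\operatorname{diam}(n,2)$ from below, but not $\operatorname{car}(n,2)$.

### What is new

**Theorem 1.** For every $n\ge 9$, $\ \operatorname{car}(n,2)\ge 3^{\lfloor n/3\rfloor-2}$.

**Theorem 2.** $\operatorname{diam}(n,2)\ge 2^n e^{(1+o(1))\sqrt{(n/2)\ln n}}$.

Thus two letters already attain both bounds in (1), and the conjectured tightness of (2) fails. Theorem 2 contains (3), and we deduce (2) for every $j\ge1$ at the end of Section 2.

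Like the proof of (2) in [10], our proof of Theorem 1 stores a counter with one occupied state per digit, and shifts it back and forth with two letters. In [10], a reset letter and an extra row of states force the word to count correctly. A second extra row then replaces the reset letter.

We need neither row and no reset letter, because we do not force correct counting. We read the counter as a floating-point number. Shifts then preserve its mantissa, and the only possible irregular move pulls the mantissa towards a value well below the target. The lower bound reduces to one inequality.

The only outside results used in the proofs are two classical ones:

- Černý [3]: $\operatorname{car}(n,2)\ge (n-1)^2$. We need this only for $j=1,2$ in (2).
- Landau [5]: the largest order $g(k)$ of a permutation of $k$ points satisfies $\ln g(k)\sim\sqrt{k\ln k}$.

## 2. Careful synchronisation

### The automaton

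Let $k\ge2$ and $M=3^{k-1}$. The states are the pairs $(i,x)$ with $0\le i<k$ and $x\in\{0,1,2\}$, together with three more states $(0,3)$, $p$ and $z$. Read $(i,x)$ as "digit $x$ in position $i$".

Both letters fix $z$. The other transitions are as follows, where $x\in\{0,1,2\}$.

| letter $a$ | letter $b$ |
|---|---|
| $(i,x)\mapsto(i-1,x)$ for $i\ge2$ | $(i,x)\mapsto(i+1,x)$ for $i\le k-2$ |
| $(1,x)\mapsto(0,x+1)$ | $(k-1,0)\mapsto(0,0)$ |
| $(0,3)\mapsto(k-1,0)$ | $(k-1,1)\mapsto p$ |
| $(0,x)\mapsto(k-1,1)$ | $(k-1,2)\mapsto z$ |
| $p\mapsto(k-1,1)$ | undefined on $(0,3)$ and $p$ |

A *numeral* $x_{k-1}\cdots x_0$ is the set of states $\{(i,x_i):0\le i<k\}$. Its last digit may be $3$, and its *value* is $N=\sum_i x_i3^i$.

The transitions give four *moves* between numerals. Here $u$ is a string of $k-2$ digits and $x,y\le2$.

| move | effect | new value |
|---|---|---|
| shift left | $0\,u\,x\xrightarrow{\ b\ }u\,x\,0$ | $3N$ |
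| shift right | $u\,y\,3\xrightarrow{\ a\ }0\,u\,(y{+}1)$ | $N/3$ |
| increment | $1\,u\,x\xrightarrow{\ ba\ }1\,u\,(x{+}1)$ | $N+1$ |
| discard | $u\,y\,x\xrightarrow{\ a\ }1\,u\,(y{+}1)$ | $M+\lfloor N/3\rfloor+1$ |

The letter $b$ cannot be applied to a numeral ending in $3$. When it is applied to $1\,u\,x$, the state $p$ becomes occupied, so the next letter must be $a$. Hence the only other way to continue from a numeral is the *exit*: apply $b$ to $2\,u\,x$. This sends exactly one of the $k$ occupied states to $z$.

### A carefully synchronising word exists

The letter $a$ is total. It cyclically permutes the states of the numeral $C=1\cdots12$, and some power $a^h$ maps every state into $C\cup\{z\}$.

Suppose a numeral $1\,u\,x$ with $x\le 2$ ends in exactly $j$ twos, where $j\ge0$. Then the word $ba\,a^jb^j$ turns it into the ordinary ternary numeral for $N+1$. For example,
$$112\xrightarrow{ba}113\xrightarrow{a}012\xrightarrow{b}120.$$
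So we can count from $C$ up to $20\cdots0$ and exit. This gives a word $v$ that is defined on $C$ and sends some state $c\in C$ to $z$.

Now apply $a^h$ to all states. While some state of $C$ is occupied, rotate it to $c$ by a power of $a$, and then apply $va^h$. Each repetition reduces the number of occupied states in $C$. Eventually only $z$ is occupied.

### Every carefully synchronising word has length at least $M$

Such a word sends every state to $z$, since $z$ is fixed. Follow its action on the numeral $10\cdots0$. The word must begin with a sequence of moves followed by the exit.

The value $N$ stays positive during these moves. Define its *mantissa* $\mu$ to be the unique number in $[M,3M)$ of the form $3^eN$ with $e\in\mathbb Z$. Initially $\mu=M$.

- The two shifts leave $\mu$ unchanged.
- An increment has $M\le N<2M$, so it adds $1$ to $\mu$. It uses two letters.
- A discard has $N<3M$, so $N\le\mu$ and the new value lies in $[M,2M]$. The new mantissa is therefore at most $M+\mu/3+1$.

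By induction, after moves using $\ell$ letters in total,
$$\mu\le \frac{3M+\ell}{2}+1.$$
This is immediate for shifts and increments. A discard gives a mantissa of at most
$$\frac{3M}{2}+\frac{\ell}{6}+\frac43\ \le\ \frac{3M+\ell+1}{2}+1.$$

The exit requires $\mu=N\ge2M$, and hence $\ell\ge M-2$. The exit takes one letter, and at least one more is needed because $k\ge2$. So the word has length at least $M$.

The automaton has $3k+3$ states. Given $n\ge9$, take $k=\lfloor n/3\rfloor-1$ and add at most two states that both letters send to $z$. This proves Theorem 1. ∎

**Corollary.** If $j\ge1$ and $n\ge5j+4$, then $\operatorname{car}(n,2)\ge4^j$. In particular, both bounds in (2) hold.

*Proof.* For $j=1,2$, use Černý's bound. For $j=3,4,5$, Theorem 1 gives at least $81$, $729$ and $2187$, which exceed $64$, $256$ and $1024$. Increasing $j$ by $3$ multiplies $3^{\lfloor(5j+4)/3\rfloor-2}$ by $3^5>4^3$. ∎

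## 3. The diameter

We follow Panteleev's plan [7]: run through the $k$-subsets of a $2k$-set, and apply a permutation of maximal order after each lap. As in [10], which builds on Fleischer and Kufleitner [4], auxiliary automata constrain the word, and a subset is verified by counting unoccupied states.

The simplification lies in the order of the subsets. The lexicographic order used in [10] requires guessing two positions, storing them in counters, verifying them, and then moving a block. We use the cool-lex order of Ruskey and Williams [8], run backwards. A single pass then both reads a subset and produces its successor.

Fix $d\ge2$, and put $k=d^2$, $B=\binom{2k}{k}$ and $g=g(k)$. We construct an automaton with $2k+O(\sqrt k)$ states and diameter at least $Bg$, first with eight letters and then with two.

This suffices. Given a large $n$, choose the largest $d$ that fits, and pad with states fixed by every letter. Then $2k=n-O(\sqrt n)$, so $B\ge4^k/(2k+1)=2^{n-O(\sqrt n)}$. Landau's theorem now gives
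$$Bg\ge 2^n e^{(1+o(1))\sqrt{(n/2)\ln n}}.$$

### 3.1 A rule for binary strings

Consider the deterministic rule "delete the first bit and reinsert it after the first remaining $01$":
$$x\,u\,v\ \longrightarrow\ u\,x\,v,\qquad x\in\{0,1\},\quad u\in1^*0^+1. \tag{R}$$
A step remains valid if the same suffix is appended to both sides.

**Lemma** (cf. [8]). For $s,t\ge1$, rule (R) turns $1^{t-1}0^s1$ into $01^t0^{s-1}$ in $\binom{s+t}{s}-2$ steps.

*Proof.* If $t=1$, each step moves the only $1$ one place to the left, so there are $s-1$ steps. If $s=1$, the same happens to the only $0$, in $t-1$ steps. For $s,t\ge2$, induction gives
$$1^{t-1}0^s1\ \to\ (1^{t-2}0^s1)1\ \to^*\ (01^{t-1}0^{s-1})1\ \to\ (1^{t-1}0^{s-1}1)0\ \to^*\ (01^t0^{s-2})0.$$
The number of steps is
$$2+\Big(\tbinom{s+t-1}{s}-2\Big)+\Big(\tbinom{s+t-1}{s-1}-2\Big)=\tbinom{s+t}{s}-2.\qquad ∎$$

For $s=t=k$, the first $k-2$ steps lead to $S=10^k1^{k-1}$. So (R) takes $B-k$ steps from $S$ to its complement $E=01^k0^{k-1}$, to which it does not apply. No string repeats along the way, since the process is deterministic and stops.

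### 3.2 Eight letters

The letters are $h_0,h_1,r_0,r_1,c_0,c_1,\#,y$. The automaton is the disjoint union of a tape and five controllers.

**The tape** has states $1,\dots,2k$. We identify its subsets with binary strings.

- $r_1$ is the cyclic shift that moves the first bit to the end.
- $h_1$ holds the first bit in place and cyclically shifts the others, moving the second bit to the end.
- $r_0$ and $h_0$ act like $r_1$ and $h_1$, but are undefined on states $1$ and $2$ respectively. Thus they require the bit moved to the end to be $0$.
- $c_0,c_1,\#$ act as the identity, and $y$ is a permutation chosen below.

A *round* is a word with exactly $k$ subscripts $0$ and $k$ subscripts $1$ that matches one of the patterns
$$h_1^*\,h_0^+\,h_1\,\{r_0,r_1\}^+\,\#\quad(\text{ordinary}),\qquad r_0\,r_1^*\,r_0^*\,y\quad(\text{closing}).$$

**The controllers** each have a home state. The first ignores $c_0,c_1$ and returns home exactly on concatenations of words matching the patterns. A fixed automaton does this, since a matching word ends at its first $\#$ or $y$.

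The other four count in base $d$. For each $i\in\{0,1\}$ there is a low counter and a high counter, each with states $0,\dots,d$ and home state $0$.

- $h_i$ and $r_i$ add $1$ to the low counter.
- $c_i$ adds $1$ to the high counter. On the low counter it is defined only at $d$, which it sends to $0$.
- $\#$ and $y$ are defined only at low state $0$ and high state $d$, and send them home.

Adding $1$ to $d$ is undefined, and all unmentioned actions are the identity.

Consequently, a word that fixes all five home states becomes a concatenation of rounds when its letters $c_0,c_1$ are deleted. Conversely, any concatenation of rounds fixes the home states once $c_i$ is inserted after every $d$-th letter from $\{h_i,r_i\}$. The automaton has $2k+O(d)$ states.

**The effect of a round.** Apply a round with $j$ letters of type $h$ to a string with $k$ ones. Write the string as $xuv$, with $|x|=1$ and $|u|=j$. The letters $h$ turn it into $xvu$, and the $2k-j$ letters $r$ then turn it into $uxv$. Every bit is moved to the end exactly once, in the order $uxv$.

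The round has $k$ subscripts $0$, and the string has exactly $k$ zeros. So the round is defined on the whole subset if and only if its subscripts spell $uxv$. This has two consequences.

- An ordinary round is possible exactly when (R) applies. It is then unique and performs (R).
- A closing round is possible exactly on $E$. It is then unique and acts as $y$.

Starting from $S$, we must therefore perform $B-k$ uniquely determined ordinary rounds, followed by the closing round. Call this sequence a *lap*. Its ordinary rounds induce a bijection $\pi:S\to E$.

Choose a permutation $\gamma$ of $S$ of order $g$. Define $y$ on $E$ as $\pi^{-1}$ followed by $\gamma$, and on $S$ as the inverse of this map. Then $y$ is an involution of the tape, and a lap acts on $S$ as $\gamma$.

**The bound.** Let $w$ consist of $g-1$ laps, with the letters $c_i$ inserted as above. Any word with the same action fixes the home states and acts on $S$ as $\gamma^{g-1}$. Since $S$ does not recur within a lap, that word consists of whole laps, and there are at least $g-1$ of them. It therefore contains at least
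$$2k\,(B-k+1)(g-1)\ \ge\ Bg \tag{4}$$
letters of types $h$ and $r$. This proves (3) with $m=8$. ∎

### 3.3 Two letters

We use a standard encoding of letters by words $b^ja$, but copy only $O(d)$ states.

Let $W$ consist of the controller states, the tape states $1,2$, and the images of these two states under $y$. Its complement is invariant under $y$. On that complement, all four letters $h_i,r_i$ act as $\tau:q\mapsto q-1$.

A *block* is a word in
$$\{\varepsilon,\#,y\}\,\{h_0,h_1,r_0,r_1\}\,\{\varepsilon,c_0,c_1\},$$
where $\varepsilon$ is the empty word. List all blocks, with repetitions, as $v_0,\dots,v_L$ so that $v_j$ begins with $y$ exactly when $j$ is odd. Here $L$ is an absolute constant. Outside $W$, the block $v_j$ acts as $y^j$ followed by $\tau$.

Give each $q\in W$ new copies $q^{(1)},\dots,q^{(L)}$, and write $q^{(0)}=q$. Define
$$q^{(j)}\cdot a=q\cdot v_j,\qquad q^{(j)}\cdot b=q^{(j+1)},$$
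with $q^{(L)}\cdot b$ undefined. On the original states outside $W$, let $a$ act as $\tau$ and $b$ as $y$. The new automaton has $2k+O(d)$ states. For $j\le L$, the word $b^ja$ acts on all original states as $v_j$.

Write $w=w'y$. The word $w'$ is a product of blocks, so it has an encoding over $\{a,b\}$. Any binary word with the same action as this encoding sends the home states to original states. It therefore contains no factor $b^{L+1}$ and does not end in $b$. Hence it is a product of words $b^ja$ with $j\le L$.

Decoding this product and appending $y$ gives a word with the same action as $w$. Each block contains exactly one letter of type $h$ or $r$, so by (4) the product has at least $Bg$ factors. This proves Theorem 2. ∎
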